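\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\osc}{osc}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}

\title[Inertial manifolds for a nonlocal KS equation]{Inertial manifolds for the nonlocal Kuramoto--Sivashinsky equation and other analytic equations without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nonlocal Kuramoto--Sivashinsky equation
$\pat u+u\pax u=\Lambda^\gamma u-\epsilon\Lambda^{1+\delta}u$ on the circle has a $C^1$ inertial manifold for all $\epsilon>0$, $0<\delta\le1$ and $0\le\gamma<1+\delta$. This answers a question of Granero-Belinch\'on and Hunter. For $\delta<1$ the spectral gap condition fails by a power of the wavenumber. We show that scalar semilinear equations on the circle with an analytic nonlinearity need no such condition: if the order of the diffusion exceeds the number of derivatives in the nonlinearity, by however little, then a global attractor always lies in an inertial manifold, which is a graph over finitely many Fourier modes.
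\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long-time behavior of mean-zero solutions $u(x,t)$, with $x\in\TT=\RR/2\pi\mathbb Z$, of the nonlocal Kuramoto--Sivashinsky (KS) equation
\begin{equation}\label{KS}
\pat u+u\pax u=\Lambda^\gamma u-\epsilon\Lambda^{1+\delta}u .
\end{equation}
Here $\Lambda^\beta$ is the Fourier multiplier with symbol $|k|^\beta$, and
\begin{equation}\label{range}
\epsilon>0,\qquad 0<\delta\le1,\qquad 0\le\gamma<1+\delta .
\end{equation}
Granero-Belinch\'on and Hunter \cite{GH} proved that \eqref{KS} has a compact global attractor; its steady states are studied in \cite{CGS}. The computations in \cite{GH} show chaotic solutions made of interacting viscous shocks. They led those authors to ask whether \eqref{KS} has an inertial manifold, that is, a finite-dimensional invariant manifold that attracts all solutions exponentially and so reduces the long-time dynamics exactly to an ordinary differential equation.

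Equation \eqref{KS} belongs to the class
\begin{equation}\label{gen}
\pat u+Au=f(x,u,\pax u,\dots,\pax^ru),\qquad A=\epsilon\Lambda^\beta+\sum_i\epsilon_i\Lambda^{\beta_i},
\end{equation}
where $f:\TT\times\RR^{r+1}\to\RR$ is real analytic, the sum is finite, $\epsilon>0$, $\epsilon_i\in\RR$, $0\le\beta_i<\beta$, and
\begin{equation}\label{sub}
\beta>r\ge0 .
\end{equation}
The classical construction of inertial manifolds \cite{FST,Z} requires the gap between consecutive eigenvalues of $A$ at wavenumber $N$, which is of order $N^{\beta-1}$, to dominate the size $N^r$ of the nonlinearity. This holds if $\beta>r+1$, and in particular for the usual KS equation \cite{FNST}. For abstract parabolic equations the gap condition cannot be dropped \cite{EKZ}.

The borderline case $\beta=2$, $r=1$ is already delicate. Vukadinovic \cite{V} used the Cole--Hopf transform to treat Burgers equations destabilized by a bounded multiplier, which covers \eqref{KS} with $\delta=1$, $\gamma=0$. Kostianko and Zelik \cite{KZ} treated scalar periodic reaction-diffusion-advection equations by a nonlocal change of unknown, and showed that periodic systems may have no inertial manifold. See \cite{K26} for recent work on second-order equations. If $r<\beta<r+1$, as in \eqref{KS} with $\delta<1$, the gap is too small by a power of $N$, and the corresponding change of unknown is exponentially large at high wavenumbers. We know of no earlier construction for \eqref{KS} in this range.

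We prove that \eqref{sub} alone is enough. \emph{Whenever \eqref{gen} has a global attractor, it has a $C^1$ inertial manifold with exponential tracking, which is a graph over the modes $|k|\le N$, for every sufficiently large $N$} (Theorem~\ref{main}). \emph{In particular, \eqref{KS} has an inertial manifold in the whole range \eqref{range}} (Theorem~\ref{mainKS}). Theorem~\ref{main} also covers reaction-diffusion equations with $0<\beta<1$, where the gaps tend to zero. We do not optimize the dimension, and we do not obtain the parametrization by shocks that is also suggested in \cite{GH}.

The main step is linear. Near wavenumber $N$, the equation for the difference of two solutions is, to leading order, a Cauchy--Riemann equation in $(x,t)$ with a large potential. We remove the potential by a WKB factor $e^g$, where $g$ has size about $N^{r+1-\beta}$. This restores a gap, at a position that depends on time and on the solutions, but it magnifies all errors by $e^{|g|}$. The loss is affordable because the attractor is analytic, which makes the dangerous errors exponentially small, and because $r+1-\beta<1$.

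Several ingredients have precedents. The exponential weights are of Combes--Thomas type \cite{CT}, and the boundary conditions for $g$ amount to a Wiener--Hopf factorization. Cone conditions with a time-dependent scalar shift go back to Mallet-Paret and Sell \cite{MPS}. Romanov \cite{R} and Kukavica \cite{K03} used the equation for differences to parametrize attractors by Fourier modes. The idea of passing from a dominated splitting to an invariant manifold through Whitney's extension theorem is taken from Bonatti and Crovisier \cite{BC}, who treat diffeomorphisms in finite dimensions; see also \cite{CLY}. We give a complete proof of the version for semiflows that we need.

The paper is organized as follows. Section~\ref{sec:an} fixes the setting and proves that the attractor is analytic. Section~\ref{sec:lin} contains the linear theory. In Section~\ref{sec:prep} we modify the equation away from the attractor, and in Section~\ref{sec:IM} we construct the manifold. The results that we quote are stated in the appendix.

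\section{Analyticity on the attractor}\label{sec:an}
Fix an integer $s\ge r+1$. The phase space $H$, with norm $\|\cdot\|$, is the real Sobolev space $H^s(\TT)$ or, if the nonlinearity preserves zero mean, its mean-zero subspace. We define $H_-$ in the same way with $s-r$ in place of $s$. The map $F(u)=f(x,u,\dots,\pax^ru)$ is smooth from $H$ to $H_-$, and its derivatives are bounded on bounded sets. We write $u=\sum u_ke^{ikx}$, denote the symbol of $A$ by $m(k)$, and let $P_N$ and $Q_N$ be the projections onto $|k|\le N$ and $|k|>N$. For large $N$,
\begin{equation}\label{semi}
\|e^{-tA}Q_N\|_{H\to H}\le e^{-m(N)t},\qquad
\|e^{-tA}Q_N\|_{H_-\to H}\le Ct^{-r/\beta}e^{-m(N)t/2}.
\end{equation}

We assume throughout that \eqref{gen} generates a semiflow $S(t)$ on $H$ with a \emph{global attractor} $\cA$: a compact set, with $S(t)\cA=\cA$, that attracts every bounded set. The difference $w$ of two complete trajectories $u,v$ in $\cA$ solves
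\begin{equation}\label{lin}
\pat w+Aw=\sum_{l=0}^ra_l(x,t)\pax^lw,
\end{equation}
where $\sum a_l\pax^l=\int_0^1F'(v+\tau(u-v))\,d\tau$. For $u=v$ this is the linearization of \eqref{gen}.

\begin{defi}
Real, continuous coefficients $a_l$ are $(M,\rho)$-admissible on a time interval $I$ if
$\sum_{l}\sum_ke^{3\rho|k|}\sup_{t\in I}|a_{l,k}(t)|\le M$.
\end{defi}

\begin{lem}\label{analytic}
There are $M,\rho>0$ such that the coefficients associated with any two complete trajectories in $\cA$ are $(M,\rho)$-admissible on $\RR$.
\end{lem}
\begin{proof}
Let $H^s_\rho$ have the norm $\|e^{\rho\Lambda}u\|_{H^s}$. This norm is equivalent, uniformly in $\rho$, to the sum of the $H^s$ norms on the lines $\Im x=\pm\rho$. If $u\in\cA$, $R\le1$ and $0\le\rho\le R/K$, then $P_Ku$ is bounded in $H^s_\rho$, and its derivatives of order at most $r$ vary by $O(R)$ across the strip $|\Im x|\le\rho$. The function $f$ extends holomorphically to a neighborhood of each compact real set. We can therefore fix $R$ so small that $q\mapsto F(P_Ku+q)$ is bounded and Lipschitz from the ball of radius $R$ in $H^s_\rho$ to $H^{s-r}_\rho$, uniformly in $u$, $K$ and $\rho$.

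Let $u(t)$ be a complete trajectory in $\cA$. By \eqref{semi} and \eqref{sub}, the map
\[
q\longmapsto\int_{-\infty}^te^{-(t-t')A}Q_KF\big(P_Ku(t')+q(t')\big)\,dt'
\]
is a contraction of the ball of radius $R$ in $C_b(\RR;Q_KH^s_\rho)$ if $K$ is large, both for $\rho=0$ and for $\rho=R/K$. The two fixed points agree by uniqueness. Since $\cA$ is compact, $Q_Ku$ lies in the first ball for large $K$, independently of $u$, so it is the fixed point. Thus $\cA$, and hence its convex hull, is bounded in $H^s_{R/K}$. It follows that the $a_l$ are holomorphic and uniformly bounded in some fixed strip. Their Fourier coefficients then decay exponentially, uniformly in $t$, which proves the lemma.
\end{proof}

\section{The linearized problem}\label{sec:lin}
From now on $M$ and $\rho$ are fixed, and we write
\[
P=P_N,\quad Q=Q_N,\quad X=PH,\quad Y=QH,\quad c=m'(N),\quad\nu=\frac c2,\quad\lambda=\frac{m(N)}2 .
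\]

\subsection{An exponential dichotomy}
\begin{defi}
Let $I=[t_0,t_1]$ and $t_*\in I$, where the endpoints are allowed. A broken solution of \eqref{lin} is a pair of real $H^s$-valued solutions, $w_-$ on $[t_0,t_*]$ and $w_+$ on $[t_*,t_1]$, such that
\[
Qw_-(t_0)=0,\qquad Pw_+(t_1)=0 .
\]
Its jump is $J=w_+(t_*)-w_-(t_*)$.
\end{defi}

\begin{teo}\label{dich}
There is an $N_0$, and for each $N\ge N_0$ a constant $C_N$, with the following property. For every compact interval $I$ and all admissible coefficients on $I$, there is a continuous function $\theta:I\to[\lambda,4\lambda]$ such that every broken solution satisfies
\[
\|w_-(t)\|\le C_Ne^{\int_t^{t_*}\theta}\,\|J\|,\qquad
\|w_+(t)\|\le C_Ne^{-\int_{t_*}^t(\theta+\nu)}\,\|J\| .
\]
\end{teo}

We use the following norms for functions of $(x,t)\in\TT\times I$:
\[
[z]_k=\sup_{t\in I}|z_k(t)|,\qquad |z|_\rho=\sum_ke^{\rho|k|}[z]_k,\qquad
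\|z\|_\rho^2=\sum_ke^{2\rho|k|}[z]_k^2 .
\]
Young's inequality gives $|az|_\rho\le|a|_\rho|z|_\rho$ and $\|az\|_\rho\le|a|_\rho\|z\|_\rho$. Every $H^s$-valued solution of \eqref{lin} satisfies $\sum(1+|k|)^{2s}[w]_k^2<\infty$. Indeed, the Duhamel map is a contraction in this norm on short intervals, because $\sup_k(1+|k|)^r\int_0^\tau e^{-m(k)t}dt\to0$ as $\tau\to0$.

We also use an elementary scalar estimate. Suppose that $y'+b(t)y=\phi$ on $I$, apart from one jump $J$. If either $\Re b\ge d>0$ and $y(t_0)=0$, or $\Re b\le-d<0$ and $y(t_1)=0$, then
\begin{equation}\label{ode}
\sup_I|y|\le|J|+d^{-1}\sup_I|\phi| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dich}]
Fix $0<\sigma<\min\{1,\beta-r\}$ and set
\[
\mu=\lceil N^{1-\sigma}\rceil,\qquad\eta=N^{-\sigma'},\qquad\sigma'=\min\{\sigma,\beta-r-\sigma\}>0 .
\]
Since $c\sim\epsilon\beta N^{\beta-1}$, we have $N^r\le C\eta c\mu$ and $\mu/N\le C\eta$. In this proof $N$ is large, constants $C$ do not depend on $N$, and no constant depends on $I$ or on the coefficients. We write $D=-i\pax$.

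\textbf{Step 1: Expansion of the symbol.} The function $m$ extends holomorphically to the disc of radius $N/2$ about $N$, where $|m|\le CN^\beta$. Let $m_\mu(j)$ be the Taylor polynomial of degree $\mu$ of $j\mapsto m(N+j)$. Its $n$th coefficient is at most $CN^\beta(2/N)^n$, and
\begin{equation}\label{taylor}
|m(N+j)-m_\mu(j)|\le CN^\beta(2|j|/N)^\mu\qquad\text{for }|j|\le N/4 .
\end{equation}
Define coefficients $b_n(x,t)$ by
\[
m_\mu(D)-\sum_{l=0}^ra_l\,i^l(N+D)^l=m(N)+cD+\sum_{n=0}^\mu b_nD^n .
\]
Then $|b_n|_{3\rho}\le CN^{r-n}\mathbf 1_{n\le r}+CN^\beta(2/N)^n\mathbf 1_{n\ge2}$. Hence, for each fixed $K$ and large $N$,
\begin{equation}\label{bn}
\sum_n|b_n|_{3\rho}(K\mu)^n\le C_K\big(N^r+N^{\beta-2}\mu^2\big)\le C_K\eta c\mu .
\end{equation}

\textbf{Step 2: The phase.} Let $\cB_n(\psi)=(D+\psi)^n1$ and $\cF(\psi)=\sum_nb_n\cB_n(\psi)$. We construct a complex function $g$ with zero spatial mean such that
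\begin{gather}
\pat g+cDg+\cF(Dg)=\ell(t)+\zeta,\qquad|\ell|\le C\eta c\mu,\qquad|\zeta|_0\le\eta c,\label{eik}\\
|g|_{2\rho}\le|Dg|_{2\rho}\le\mu,\qquad g_j(t_0)=0\ \ (j>0),\qquad g_j(t_1)=0\ \ (j<0).\label{gbc}
\end{gather}

Let $0<d\le\rho'\le3\rho$. We have $|Dv|_{\rho'-d}\le d^{-1}|v|_{\rho'}$. Giving up a width $d/n$ for each of the $n$ factors in $\cB_n$, we get
\begin{equation}\label{bell}
|\cB_n(\psi)|_{\rho'-d}\le\big((2+1/d)\mu\big)^n\qquad\text{if }|\psi|_{\rho'}\le2\mu,\ n\le\mu .
\end{equation}
So \eqref{bn} gives $|\cF(\psi)|_{\rho'-d}\le C_d\eta c\mu$ on this ball. Since $\cF$ is a polynomial map between complex Banach spaces, Cauchy's estimate yields
\[
|\cF(\psi)-\cF(\psi')|_{\rho'-d}\le C_d\eta c\,|\psi-\psi'|_{\rho'}\qquad\text{if }|\psi|_{\rho'},|\psi'|_{\rho'}\le\mu .
\]

Given $\phi$, let $\mathcal K\phi$ be the mean-zero function whose modes solve $g_j'+cjg_j=-\phi_j$ for $j\ne0$, with the boundary conditions in \eqref{gbc}. By \eqref{ode}, $|D\mathcal K\phi|_{\rho'}\le c^{-1}|\phi|_{\rho'}$. Fix an integer $n_0\ge1/\sigma'$, put $d=\rho/n_0$, and define $g^0=0$ and $g^{n+1}=\mathcal K\cF(Dg^n)$. By induction,
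\[
|Dg^n-Dg^{n-1}|_{3\rho-nd}\le(C\eta)^n\mu\qquad(1\le n\le n_0),
\]
so all the $Dg^n$ stay in the ball of radius $\mu$. Take $g=g^{n_0}$. Then \eqref{eik} holds with $\ell$ equal to the spatial mean of $\cF(Dg^{n_0-1})$ and $\zeta=\cF(Dg^{n_0})-\cF(Dg^{n_0-1})$, because $|\zeta|_0\le c\mu(C\eta)^{n_0+1}\le\eta c$.

For $\tau\in\{c/4,3c/4\}$ let $\theta_\tau=m(N)+\Re\ell+\tau$. We set $\theta=\theta_{c/4}$, so that $\theta+\nu=\theta_{3c/4}$ and $\theta/m(N)\to1$ as $N\to\infty$. Let
\[
z(t)=w_\pm(t)\exp\int_{t_*}^t\theta_\tau .
\]
It suffices to prove that $\sup_I\|z\|\le C_N\|J\|$ for both values of $\tau$.

\textbf{Step 3: Localization in frequency.} Put $d_k=\big||k|-N\big|$ and
\[
\Omega_k=(1+|k|/N)^se^{\rho\min\{d_k,N/4\}},\qquad Z^2=\sum_k\Omega_k^2[z]_k^2<\infty .
\]
Since $\sup_I\|z\|\le C_NZ$, we only have to bound $Z$. The modes of $z$ solve
\[
z_k'+(m(k)-\theta_\tau)z_k=\sum_{l,j}a_{l,k-j}(ij)^lz_j .
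\]
The difference $m(k)-m(N)$ has the sign of $|k|-N$, and its modulus is at least $C^{-1}d_k(N+|k|)^{\beta-1}$. Moreover, $|\theta_\tau-m(N)|=o(\mu N^{\beta-1})$. So if $d_k\ge\mu$, then $m(k)-\theta_\tau$ has the sign of $|k|-N$, and
\[
|m(k)-\theta_\tau|\ge C^{-1}N^{-\sigma}(N+|k|)^\beta\ge(C\eta)^{-1}(N+|k|)^r .
\]
The signs match the boundary conditions of a broken solution, so \eqref{ode} applies. Using $\Omega_k(1+|j|)^r\le C(N+|k|)^re^{2\rho|k-j|}\Omega_j$, we obtain
\[
\Omega_k[z]_k\le\Omega_k|J_k|+C\eta\sum_{l,j}e^{2\rho|k-j|}[a_l]_{k-j}\,\Omega_j[z]_j\qquad(d_k\ge\mu).
\]
The last term has $\ell^2$ norm at most $C\eta Z$. For $d_k<\mu$ we use $\Omega_k\le Ce^{\rho\mu}$ and $z_{-k}=\overline{z_k}$. In terms of the envelope
\[
W=\sum_{|j|\le N/4}z_{N+j}e^{ijx},
\]
we conclude that
\begin{equation}\label{loc}
Z\le C_N\|J\|+Ce^{\rho\mu}\|W\|_0,\qquad\|W\|_\rho\le Z .
\end{equation}

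\textbf{Step 4: The equation for the envelope.} Let $\Pi$ be the projection onto the window $|k-N|\le N/4$, and let $L=\sum a_l\pax^l$. Then
\[
\pat W+\Big(m(N)-\theta_\tau+cD+\sum_nb_nD^n\Big)W=E_1+E_2,
\]
where
\[
E_1=\big(m_\mu(D)-m(N+D)\big)W,\qquad e^{iNx}E_2=\Pi L(1-\Pi)z-(1-\Pi)L\Pi z .
\]
By \eqref{taylor} and $y^\mu e^{-\rho y}\le(\mu/\rho)^\mu$,
\[
\|E_1\|_0\le CN^\beta\big(2\mu/(\rho N)\big)^\mu Z .
\]
In each term $a_{l,k-j}(ij)^lz_j$ of $E_2$, exactly one of $j$ and $k$ lies in the window. This implies $\min\{d_j,N/4\}+|k-j|\ge N/4$, so $\|E_2\|_0\le CN^re^{-\rho N/4}Z$. We now fix $K=2+3/\rho$. Since $\mu/N\to0$ and $\mu\ge N^{1-\sigma}$,
\begin{equation}\label{err}
\|E_1+E_2\|_0\le c\,e^{-\rho K\mu}Z\qquad\text{for large }N.
\end{equation}

\textbf{Step 5: Conjugation.} Let $v=e^{-g}W$. Since $|e^{\pm g}|_\rho\le e^\mu$, we have $\|v\|_\rho\le e^\mu Z$ and $\|W\|_0\le e^\mu\|v\|_0$. Leibniz's rule, the identity $e^{-g}D^ne^g=\cB_n(Dg)$ and \eqref{eik} give
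\begin{equation}\label{veq}
\pat v+(cD-\tau+i\Im\ell)v=-\zeta v-\mathcal Rv+e^{-g}(E_1+E_2),
\end{equation}
where
\[
\mathcal Rv=\sum_nb_n\sum_{p=1}^n\binom np\cB_{n-p}(Dg)\,D^pv .
\]
Every term of $\mathcal Rv$ contains a derivative of $v$. For $1\le p\le\mu$, the function $y^pe^{-\rho y}$ decreases on $y\ge K\mu$. Splitting the modes at $|j|=K\mu$, we get
\[
\|D^pv\|_0\le(K\mu)^{p-1}\|Dv\|_0+(K\mu)^pe^{-\rho K\mu}\|v\|_\rho .
\]
By \eqref{bell}, $|\cB_n(Dg)|_0\le(K\mu)^n$. Hence \eqref{bn}, with $2K$ in place of $K$, gives
\begin{equation}\label{Rest}
\|\mathcal Rv\|_0\le C\eta c\|Dv\|_0+Cc\mu e^{(1-\rho K)\mu}Z .
\end{equation}

Next we check the boundary conditions. By \eqref{gbc}, $e^{-g(t_0)}$ contains only modes $j\le0$. So does $W(t_0)$, because $Qw_-(t_0)=0$. Thus $v_j(t_0)=0$ for $j\ge1$. Similarly, $e^{-g(t_1)}$ contains only modes $j\ge0$ and $W(t_1)$ only modes $j\ge1$, so $v_j(t_1)=0$ for $j\le0$. The jump of $v$ is at most $C_N\|J\|$ in $H^1$.

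The number $cj-\tau$ is positive for $j\ge1$, negative for $j\le0$, and of modulus at least $c(1+|j|)/8$. We apply \eqref{ode} to each mode of \eqref{veq}. By \eqref{eik}, \eqref{err} and \eqref{Rest}, the finite quantity $\mathcal V=\|v\|_0+\|Dv\|_0$ satisfies
\[
\mathcal V\le C_N\|J\|+C\eta\mathcal V+C\mu e^{(1-\rho K)\mu}Z .
\]
We absorb $C\eta\mathcal V$ and insert the result in \eqref{loc}:
\[
Z\le C_N\|J\|+C\mu e^{(2+\rho-\rho K)\mu}Z\le C_N\|J\|+C\mu e^{-\mu}Z .
\]
For large $N$ the last term can be absorbed, and the proof is complete.
\end{proof}

\subsection{The slow subspace}
For the rest of the paper we fix $N\ge N_0$, large enough for \eqref{semi}, and let constants depend on $N$.

\begin{lem}\label{split}
Suppose that the coefficients are admissible on $\RR$ and that \eqref{lin} preserves $H$. There are uniformly bounded linear operators $G(t):X\to Y$, continuous in $t$, whose graphs are invariant under \eqref{lin}. Thus, for $t\ge t'$, there are operators $V(t,t')$ on $Y$ and $U(t,t')$ on $X$ such that $h=Qw-GPw$ satisfies $h(t)=V(t,t')h(t')$ for every solution, and $Pw(t)=U(t,t')Pw(t')$ if $h=0$. They obey
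\begin{equation}\label{UV}
\begin{gathered}
\|V(t,t')\|\le Ce^{-\lambda(t-t')},\qquad\|U(t,t')^{-1}\|\le Ce^{4\lambda(t-t')},\\
\|V(t,t')\|\,\|U(t,t')^{-1}\|\le Ce^{-\nu(t-t')} .
\end{gathered}
\end{equation}
The construction commutes with time translations, and $G(0)$ is continuous with respect to convergence of the coefficients in $H^{s-r}$, locally uniformly in $t$.
\end{lem}
\begin{proof}
Fix $t_0\le t'\le t$, and let $\theta$ be the function given by Theorem~\ref{dich} on $[t_0,t]$. If $w$ is a solution with $Qw(t_0)=0$, then $w_-=w$ and $w_+(t)=Qw(t)$ form a broken solution with jump $-Pw(t)$ at $t_*=t$. Hence
\begin{equation}\label{back}
\|w(t')\|\le Ce^{\int_{t'}^t\theta}\|Pw(t)\| .
\end{equation}
In particular, $w(t_0)\mapsto Pw(t)$ is injective on $X$, and so bijective. At time $t$ these solutions therefore fill the graph of an operator $G_{t_0}(t)$ of norm at most $C$. Let $U_{t_0}$ and $V_{t_0}$ be the corresponding evolution operators. Then \eqref{back} bounds $U_{t_0}^{-1}$.

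Given $y\in Y$, let $w$ be the solution with $w(t')=y$, and let $\tilde w$ be the solution with $Q\tilde w(t_0)=0$ and $P\tilde w(t)=Pw(t)$. The broken solution $w_-=-\tilde w$, $w_+=w-\tilde w$ has jump $y$ at $t'$, and $w_+(t)=V_{t_0}(t,t')y$. So $\|V_{t_0}(t,t')\|\le Ce^{-\int_{t'}^t(\theta+\nu)}$, with the same $\theta$ as in \eqref{back}. This proves \eqref{UV} for $U_{t_0}$ and $V_{t_0}$.

Now let $t_0'<t_0$, and let $\theta'$ belong to $[t_0',t]$. Take solutions with $Qw(t_0)=0$, $Qw'(t_0')=0$ and $Pw(t)=Pw'(t)=\xi$, and put $z=w'-w$ on $[t_0,t]$. Theorem~\ref{dich} on $[t_0,t]$, with $w_-(t_0)=Pz(t_0)$ and $w_+=z$, and then \eqref{back} for $w'$, give
\[
\|z(t_0)\|\le C\|Qz(t_0)\|=C\|Qw'(t_0)\|\le Ce^{\int_{t_0}^t\theta'}\|\xi\| .
\]
Theorem~\ref{dich} on $[t_0',t]$, with $w_-=0$ and $w_+=z$, gives $\|z(t)\|\le Ce^{-\int_{t_0}^t(\theta'+\nu)}\|z(t_0)\|$. Therefore
\[
\|G_{t_0'}(t)-G_{t_0}(t)\|\le Ce^{-\nu(t-t_0)} .
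\]
We define $G=\lim_{t_0\to-\infty}G_{t_0}$. The operators $U_{t_0}$ and $V_{t_0}$ converge as well, so invariance and \eqref{UV} pass to the limit. Each $G_{t_0}$ depends continuously on $t$ and on the coefficients, and the convergence is uniform, which gives the continuity statements.
\end{proof}

\section{A prepared equation}\label{sec:prep}

\subsection{The attractor is a graph}
\begin{lem}\label{graph}
There is a compactly supported map $\Phi_0\in C^1(X;Y)$ whose graph contains $\cA$ and which has the following property. For each complete trajectory $\bar u$ in $\cA$, the operator $G(t)$ of the linearization about $\bar u$ equals $D\Phi_0(P\bar u(t))$.
\end{lem}
\begin{proof}
Let $u,v$ be complete trajectories in $\cA$. By Lemma~\ref{analytic}, we can apply Lemma~\ref{split} to $w=u-v$. Since $w$ is bounded on $\RR$, the decay of $V$ forces $h\equiv0$. Hence $Qw(0)=G(0)Pw(0)$, and \eqref{UV} gives $\|w(t)\|\le Ce^{C|t|}\|Pw(0)\|$ for $t\le0$. So each $p\in P\cA$ is the projection at time zero of exactly one complete trajectory, which depends continuously on $p$. Denote its initial value by $p+\phi(p)$, and let $G_{p,p'}$ be the operator $G(0)$ for the pair of trajectories given by $p,p'$. Then
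\[
\phi(p)-\phi(p')=G_{p,p'}(p-p'),
\]
and $G_{p,p'}$ is uniformly continuous on the compact set $P\cA\times P\cA$. Lemma~\ref{whitney} extends $\phi$ to a $C^1$ map with derivative $G_{p,p}$ on $P\cA$. We multiply the extension by a cutoff function.
\end{proof}

\subsection{The cone condition}
The splitting is known only on $\cA$. Away from $\cA$ we create one by adding a strong damping toward the graph of $\Phi_0$.

Let $\tilde F$ be $F$ multiplied by a smooth cutoff in $\|u\|$, so that $\tilde F$ is bounded, has bounded first and second derivatives, and equals $F$ near $\cA$. Let $\mathrm d$ be a regularized distance to $P\cA$ in $X$ (Lemma~\ref{whitney}), and set
\[
\varrho(u)=\big(\mathrm d(Pu)^2+\|Qu-\Phi_0(Pu)\|^2\big)^{1/2}.
\]
This function is Lipschitz, is $C^1$ off $\cA$, and is comparable to $\dist(u,\cA)$. For $0<\omega\le1$, choose a smooth function $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$, equals $1$ on $[\omega,\infty)$, and satisfies $|y\chi'(y)|\le\omega$. A slowly varying function of $\log y$ will do. For $\kappa_0\ge1$ we put $\kappa(u)=\kappa_0\chi(\varrho(u))$ and consider
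\begin{equation}\label{prep}
\pat u+Au=\tilde F(u)-\kappa(u)\big(Qu-\Phi_0(Pu)\big).
\end{equation}
This equation coincides with \eqref{gen} near $\cA$. Its linearization is
\begin{equation}\label{var}
\pat w+Aw=\tilde F'(u)w-\kappa(u)h-\big(\kappa'(u)w\big)\big(Qu-\Phi_0(Pu)\big),
\end{equation}
where from now on
\[
\xi=Pw,\qquad h=Qw-D\Phi_0(Pu)\xi .
\]
Note that $\|w\|$ is comparable to $\|\xi\|+\|h\|$. The last term in \eqref{var} has norm at most $C\kappa_0\omega\|w\|$. Thus the right-hand side of \eqref{prep} is $C^1$, with a bound on its derivative that does not depend on $\omega$. By Lemma~\ref{henry}, \eqref{prep} generates a $C^1$ semiflow $\tilde S(t)$.

\begin{lem}\label{cone}
There is a constant $C_1\ge1$ such that, for all $T,\eta>0$, we can choose $\kappa_0$ and $\omega$ with the following property. To each solution $u$ of \eqref{prep} on $[0,T]$ there correspond numbers $\alpha,\Gamma\ge0$ with
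\begin{equation}\label{rates}
\alpha\le C_1e^{-\lambda T},\qquad\Gamma\le C_1e^{C_1T},\qquad\alpha\Gamma\le C_1e^{-\nu T},
\end{equation}
such that every solution of \eqref{var} satisfies
\begin{equation}\label{two}
\begin{aligned}
\|h(T)\|&\le\alpha\|h(0)\|+\eta\|w(0)\|,\\
\|\xi(0)\|&\le\Gamma\|\xi(T)\|+C_1\|h(0)\|+\eta\|w(0)\| .
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
We normalize $\|w(0)\|=1$. Constants $C$ do not depend on $T$, $\kappa_0$ or $\omega$.

\textbf{Step 1: Far from the attractor.} Suppose that $\varrho(u)\ge\omega$ on $[0,t]$, where $t\le T$. There $\kappa=\kappa_0$ and $\kappa'=0$. With $y=D\Phi_0(Pu)\xi$, we have $\xi'=-A\xi+P\tilde F'(u)w$ and
\[
Qw(t)=e^{-t(A+\kappa_0)}Qw(0)+\int_0^te^{-(t-t')(A+\kappa_0)}\big(Q\tilde F'(u)w+\kappa_0y\big)\,dt' .
\]
The contribution of $\kappa_0y$ is at most $C\sup_{[0,t]}\|\xi\|\le C+C\int_0^t\|w\|$. So \eqref{semi} and the singular Gronwall inequality give $\|w\|\le C_T$, uniformly in $\kappa_0$.

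It follows that $\xi$ is uniformly Lipschitz in time. Also $\|(Pu)'\|\le C(1+\|Pu\|)$, and $D\Phi_0$ is continuous with compact support. Hence the functions $y$ are equicontinuous and take values in a fixed compact subset of $Y$, on which $e^{-\tau A}\to I$ uniformly as $\tau\to0$. Therefore, as $\kappa_0\to\infty$,
\[
\kappa_0\int_0^te^{-(t-t')(A+\kappa_0)}y\,dt'=y(t)-e^{-t(A+\kappa_0)}y(0)+o(1),
\]
uniformly in $t$, $u$, $w$ and $\omega$. The contribution of $Q\tilde F'(u)w$ is at most $C_T\kappa_0^{r/\beta-1}$. Thus $h(t)=e^{-t(A+\kappa_0)}h(0)+o(1)$. Since $\|\xi'\|\le C(\|\xi\|+\|h\|)$, we obtain
\begin{equation}\label{far}
\|h(t)\|\le e^{-\kappa_0t}\|h(0)\|+o(1),\qquad\|\xi(0)\|\le e^{Ct}\|\xi(t)\|+o(1).
\end{equation}
We fix $\kappa_0\ge\lambda+\nu+C$, with $C$ as in \eqref{far}, so large that these errors are as small as Step 3 requires.

\textbf{Step 2: Near the attractor.} Suppose that $\varrho(u(0))\le\omega$. Take a trajectory $\bar u$ in $\cA$ with $\|u(0)-\bar u(0)\|\le C\omega$, and let $G,U,V$ belong to the linearization about $\bar u$. Since $\bar u$ also solves \eqref{prep}, we have $\|u-\bar u\|=O(\omega)$ on $[0,T]$. By Lemma~\ref{graph}, $D\Phi_0(Pu)-G=o(1)$ as $\omega\to0$, uniformly in $u$. Consequently $w$, $\xi$ and $h$ differ by $o(1)$ on $[0,T]$ from $\bar w$, $\bar\xi=P\bar w$ and $\bar h=Q\bar w-G\bar\xi$, where
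\[
\pat\bar w+A\bar w=F'(\bar u)\bar w-\kappa(u(t))\bar h,\qquad\bar w(0)=w(0).
\]
Applying $Q-G(t)P$ to Duhamel's formula gives
\[
\bar h(t)=V(t,0)\bar h(0)-\int_0^tV(t,t')\kappa\bar h\,dt' .
\]
Since $\kappa$ is a scalar, the unique solution is $\bar h(t)=e^{-\int_0^t\kappa}V(t,0)\bar h(0)$. So the damping can only help. The equation for $\bar\xi$ gives
\[
\bar\xi(0)=U(t,0)^{-1}\bar\xi(t)-\int_0^tU(t',0)^{-1}PF'(\bar u)\bar h\,dt',
\]
and by \eqref{UV} the integral is at most $C\|\bar h(0)\|$. Hence, for $t\le T$,
\begin{equation}\label{near}
\begin{aligned}
\|h(t)\|&\le\|V(t,0)\|\,\|h(0)\|+o(1),\\
\|\xi(0)\|&\le\|U(t,0)^{-1}\|\,\|\xi(t)\|+C\|h(0)\|+o(1).
\end{aligned}
\end{equation}

\textbf{Step 3: General trajectories.} Let $t_*$ be the first time at which $\varrho(u)\le\omega$, or $t_*=T$ if there is none. We use \eqref{far} on $[0,t_*]$ and \eqref{near} on $[t_*,T]$, omitting a trivial interval. Set
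\[
\alpha=e^{-\kappa_0t_*}\|V(T,t_*)\|,\qquad\Gamma=e^{Ct_*}\|U(T,t_*)^{-1}\| .
\]
Then \eqref{rates} follows from \eqref{UV}. Composing the two estimates gives \eqref{two}: the coefficient of $\|h(0)\|$ in the second inequality is at most $Ce^{(C-\kappa_0)t_*}\le C$, and the errors are multiplied by constants that depend only on $T$. We make the errors smaller than $\eta$ by choosing first $\kappa_0$ and then $\omega$.
\end{proof}

\section{The inertial manifold}\label{sec:IM}
\begin{defi}
A $C^1$ inertial manifold over $P_N$, with rate $\lambda'>0$, is a set
\[
\cM=\{p+\Phi(p):p\in\mathcal U\},
\]
where $\mathcal U\subset P_NH$ is open and $\Phi:P_NH\to Q_NH$ is $C^1$ and Lipschitz, such that the following statements hold.
\begin{itemize}
\item $\cA\subset\cM$, and $S(t)\cM\subset\cM$ for all $t\ge0$.
\item For each bounded set $B\subset H$ there are constants $t_B$ and $C_B$ such that every $u_0\in B$ is tracked by some $v_0\in\cM$:
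\[
\|S(t_B+t)u_0-S(t)v_0\|\le C_Be^{-\lambda't}\qquad(t\ge0).
\]
\end{itemize}
\end{defi}
On $\cM$, equation \eqref{gen} reduces to the $C^1$ system $p'+Ap=P_NF(p+\Phi(p))$.

\begin{teo}\label{main}
Suppose that $f$ is real analytic, that $\beta>r$, and that \eqref{gen} has a global attractor in $H$. Then, for every sufficiently large $N$, equation \eqref{gen} has a $C^1$ inertial manifold over $P_N$ with rate $m(N)/4$.
\end{teo}
\begin{proof}
\textbf{Step 1: Choice of constants.} Let $\sigma=1/(8C_1)$, and for a solution of \eqref{var} set $E=(\|h(0)\|-2\sigma\|\xi(0)\|)_+$. We insert $\|h(0)\|\le E+2\sigma\|\xi(0)\|$ in the second inequality of \eqref{two} and absorb $\|\xi(0)\|$. If $\eta$ is below a threshold that does not depend on $T$, this and the first inequality give
\begin{equation}\label{I}
\|w(0)\|\le C_2\big(\Gamma\|\xi(T)\|+E\big),\qquad\|h(T)\|\le C_2(\alpha+\eta)\|w(0)\|,
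\end{equation}
with $C_2\ge1$ independent of $T$ and $\eta$. By \eqref{rates}, we can choose $T$ large and then $\eta$ small so that, for all trajectories,
\begin{equation}\label{choice}
C_2^2(\alpha+\eta)\le e^{-\lambda T/2},\qquad C_2^3(\alpha+\eta)\Gamma\le\sigma .
\end{equation}
We fix $\kappa_0$ and $\omega$ as in Lemma~\ref{cone}. Constants may now depend on all these choices. From \eqref{I} and \eqref{choice},
\begin{equation}\label{II}
\|h(T)\|\le\sigma\|\xi(T)\|+e^{-\lambda T/2}E .
\end{equation}

\textbf{Step 2: The graph transform.} Let $\cG$ be the convex set of bounded $C^1$ maps $\Psi:X\to Y$ with $\|D\Psi-D\Phi_0\|\le\sigma$ everywhere. Tangent vectors to the graph of $\Psi\in\cG$ have $E=0$. By \eqref{I}, the derivative of $p\mapsto P\tilde S(T)(p+\Psi(p))$ has a uniformly bounded inverse, so this map is a diffeomorphism of $X$ by Lemma~\ref{hadamard}. Thus $\tilde S(T)\graph\Psi$ is the graph of a $C^1$ map $\cT\Psi$. Since $\tilde F$ and $\Phi_0$ are bounded and $\kappa\ge0$, \eqref{semi} gives
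\begin{equation}\label{Qb}
\|Q\tilde S(t)u\|\le\|Qu\|+C\qquad(t\ge0).
\end{equation}
Together with \eqref{II}, this shows that $\cT\Psi\in\cG$.

Let $\Psi^0,\Psi^1\in\cG$, $n\ge1$ and $p\in X$. For $0\le\tau\le1$, put $\Psi^\tau=(1-\tau)\Psi^0+\tau\Psi^1$, and let $u^\tau$ be the unique point of $\graph\Psi^\tau$ with $P\tilde S(nT)u^\tau=p$. It is $C^1$ in $\tau$ by the implicit function theorem. The function $w(t)=\partial_\tau\tilde S(t)u^\tau$ solves \eqref{var}, with
\[
\xi(nT)=0,\qquad h(0)=(D\Psi^\tau-D\Phi_0)\xi(0)+(\Psi^1-\Psi^0)(Pu^\tau).
\]
Let $E_j=(\|h(jT)\|-\sigma\|\xi(jT)\|)_+$. Then $E_0\le\|\Psi^1-\Psi^0\|_\infty$, and $E_{j+1}\le e^{-\lambda T/2}E_j$ by \eqref{II}. If $\|h(jT)\|<2\sigma\|\xi(jT)\|$ for some $j\le n$, then \eqref{I} and \eqref{II} would propagate this strict inequality up to time $nT$, contradicting $\xi(nT)=0$. So $\|h(jT)\|\ge2\sigma\|\xi(jT)\|$, and hence $\|w(jT)\|\le CE_j$, for all $j\le n$. Integrating in $\tau$, we get
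\begin{equation}\label{track}
\|\tilde S(t)u^1-\tilde S(t)u^0\|\le Ce^{-\lambda t/2}\|\Psi^1-\Psi^0\|_\infty\qquad(0\le t\le nT),
\end{equation}
with $C$ independent of $n$ and $p$. At $t=nT$ this reads
\begin{equation}\label{contr}
\|\cT^n\Psi^1-\cT^n\Psi^0\|_\infty\le Ce^{-\lambda nT/2}\|\Psi^1-\Psi^0\|_\infty .
\end{equation}
Therefore $\Phi_n=\cT^n\Phi_0$ converges uniformly to a bounded Lipschitz map $\Phi$.

\textbf{Step 3: Smoothness.} We use the fiber contraction argument of \cite{HP}. For $u\in H$, the map $D\tilde S(T)(u)$ sends a subspace $\{h=\Sigma\xi\}$ with $\|\Sigma\|\le\sigma$ to a subspace $\{h=(\mathcal P_u\Sigma)\xi\}$ with $\|\mathcal P_u\Sigma\|\le\sigma$. By \eqref{I}, $\mathcal P_u\Sigma$ is continuous in $u$, uniformly in $\Sigma$. Let $w,w'$ start in the subspaces given by $\Sigma,\Sigma'$, with $\xi(T)=\xi'(T)$. For $w-w'$ we have
\[
E\le\|\Sigma-\Sigma'\|\,\|\xi'(0)\|\le C_2\Gamma\|\Sigma-\Sigma'\|\,\|\xi(T)\| .
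\]
So \eqref{I} and \eqref{choice} give $\|\mathcal P_u\Sigma-\mathcal P_u\Sigma'\|\le\frac12\|\Sigma-\Sigma'\|$.

Let $\Sigma_n=D\Phi_n-D\Phi_0$, and let $u_n(p)$ be the point of $\graph\Phi_n$ with $P\tilde S(T)u_n(p)=p$. Then $\Sigma_{n+1}(p)=\mathcal P_{u_n(p)}\big(\Sigma_n(Pu_n(p))\big)$. By \eqref{track}, the continuous maps $u_n$ converge uniformly to a map $u_\infty$. The quantity
\[
\osc(p)=\limsup_{n,n'\to\infty,\ p',p''\to p}\|\Sigma_n(p')-\Sigma_{n'}(p'')\|\le2\sigma
\]
therefore satisfies $\osc(p)\le\frac12\osc(Pu_\infty(p))$, so it vanishes identically. Thus $\Sigma_n$ converges locally uniformly and $\Phi\in\cG$. By \eqref{contr}, $\cT\Phi=\Phi$.

\textbf{Step 4: Invariance and tracking for \eqref{prep}.} Given $u\in H$, take $\Psi^0=\Phi$ and $\Psi^1=\Phi+(Qu-\Phi(Pu))$. Both belong to $\cG$, and the graph of $\Psi^1$ contains $u$. For each $n$, \eqref{track} provides a point $v\in\graph\Phi$ with
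\begin{equation}\label{track2}
\|\tilde S(t)u-\tilde S(t)v\|\le Ce^{-\lambda t/2}\|Qu-\Phi(Pu)\|
\end{equation}
for $t\le nT$. These points form a bounded sequence in a finite-dimensional graph, and any limit point satisfies \eqref{track2} for all $t\ge0$.

It follows that $\graph\Phi$ contains every set $B$ such that $QB$ is bounded and $\tilde S(T)B=B$. This applies to $\cA$ and, by \eqref{Qb}, to $\tilde S(t)\graph\Phi$ for each $t\ge0$. So $\graph\Phi$ contains $\cA$ and is positively invariant under $\tilde S(t)$.

\textbf{Step 5: Return to the original equation.} Choose $\omega'>0$ such that \eqref{prep} and \eqref{gen} agree where $\dist(u,\cA)<\omega'$, and let
\[
\mathcal O=\Big\{u\in H:\sup_{t\ge0}\dist(S(t)u,\cA)<\omega'\Big\}.
\]
This set is bounded, is positively invariant under $S(t)$, and contains $\cA$. It is open because $\cA$ attracts bounded sets. On $\mathcal O$ we have $S(t)=\tilde S(t)$. Hence $\cM=\mathcal O\cap\graph\Phi$ is a positively invariant graph over an open subset of $X$, and it contains $\cA$.

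Let $B$ be bounded, and choose $t_1$ with $S(t_1)B\subset\mathcal O$. For $u_0\in B$, let $v$ be the point given by \eqref{track2} for $u=S(t_1)u_0$. Then $\tilde S(t)v$ approaches $\cA$ uniformly in $u_0$. So $v_0=\tilde S(t_2)v$ lies in $\cM$ for some $t_2$ that depends only on $B$. The tracking estimate follows from \eqref{track2}, with $t_B=t_1+t_2$ and $\lambda'=\lambda/2=m(N)/4$.
\end{proof}

\begin{teo}\label{mainKS}
Let $\epsilon$, $\delta$, $\gamma$ satisfy \eqref{range}, and let $s\ge3$ be an integer. For every sufficiently large $N$, the nonlocal KS equation \eqref{KS} has a $C^1$ inertial manifold of dimension $2N$ in the mean-zero subspace of $H^s(\TT)$. It is a graph over the modes $0<|k|\le N$, and it tracks every solution at the exponential rate $(\epsilon N^{1+\delta}-N^\gamma)/4$.
\end{teo}
\begin{proof}
Apply Theorem~\ref{main} with $A=\epsilon\Lambda^{1+\delta}-\Lambda^\gamma$, $f=-u\pax u$, $r=1$ and $\beta=1+\delta$. The attractor exists by Lemma~\ref{attr}.
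\end{proof}

\appendix
\section{Auxiliary results}
We collect here the published results used above. The first is the attractor theorem of \cite[Section 5]{GH}.

\begin{lem}\label{attr}
If \eqref{range} holds and $s\ge3$, then \eqref{KS} generates a semiflow on the mean-zero subspace of $H^s(\TT)$, and this semiflow has a compact global attractor.
\end{lem}

The next lemma contains Whitney's extension theorem \cite[3.1.14]{F} and the existence of a regularized distance \cite[Chapter VI]{S}.

\begin{lem}\label{whitney}
Let $K$ be a compact subset of a Euclidean space $X$, and let $Y$ be a Banach space. Suppose that $\phi:K\to Y$ and $G:K\to\mathcal L(X,Y)$ are continuous, and that
\[
\|\phi(p)-\phi(p')-G(p')(p-p')\|=o(\|p-p'\|)
\]
uniformly on $K\times K$. Then $\phi$ has a $C^1$ extension to $X$ whose derivative on $K$ is $G$. Moreover, there is a Lipschitz function $\mathrm d$ on $X$ that is smooth off $K$ and comparable to $\dist(\cdot,K)$.
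\end{lem}

The following facts about semilinear equations come from \cite[Chapters 3 and 7]{H}.

\begin{lem}\label{henry}
Let $r<\beta$, and let $\mathcal N:H\to H_-$ be $C^1$ with bounded derivative. Then $\pat u+Au=\mathcal N(u)$ generates a semiflow of $C^1$ maps on $H$, whose derivatives solve the linearized equation. On bounded time intervals, their Lipschitz constants are bounded in terms of $\sup\|\mathcal N'\|$. On such intervals, the solution operator of $\pat w+Aw=L(t)w$ is a locally Lipschitz function of $L$ in the norm $\sup_t\|L(t)\|_{H\to H_-}$.
\end{lem}

Finally, we use Hadamard's global inverse function theorem \cite{Ha}.

\begin{lem}\label{hadamard}
A $C^1$ map of a Euclidean space to itself whose derivative has a uniformly bounded inverse is a diffeomorphism.
\end{lem}

\end{document}
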